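\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\hbar}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\JS}{\operatorname{JointSpec}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Inverse spectral theory for semitoric systems]{Inverse spectral
theory for semitoric systems via differences of joint eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

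\begin{abstract}
Le Floch, Pelayo and V\~u Ng\d{o}c showed that, under the
Bohr--Sommerfeld rules, the joint spectrum of a quantum simple
semitoric system modulo $\mathcal{O}(\h^2)$ determines four of the five
symplectic invariants of its principal symbol. We give a short and
elementary proof of this theorem. The integral affine structure appears
as the set of limits of differences of joint eigenvalues divided by
$\h$, and the Taylor series is found by restricting an action variable
to straight lines. The proof needs the spectrum only modulo $o(\h)$, and
it also yields the fifth invariant, the twisting index. In particular,
the joint spectrum determines a system of Jaynes--Cummings type up to
isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

How much of a classical integrable system can be seen in the joint
spectrum of its quantization? For compact toric systems, all of it: the
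joint spectrum converges to the moment polytope, and the polytope
determines the system~\cite{ChPV}. This paper deals with semitoric
systems. For these the limit of the joint spectrum is not enough, and one
has to look at how the eigenvalues are arranged at the scale $\h$.

\begin{definition}
An integrable system $F=(J,H)\colon M\to\R^2$ on a connected symplectic
$4$-manifold is \emph{semitoric} if $J$ is proper and generates an
effective action of $\R/2\pi\Z$, and all singular points of $F$ are
non-degenerate without hyperbolic components. It is \emph{simple} if no
level set of $J$ contains more than one focus-focus point. A
\emph{quantum simple semitoric system} is a pair $(P,Q)$ of commuting
semiclassical operators whose principal symbols form such a system.
\end{definition}

Pelayo and V\~u Ng\d{o}c~\cite{PV09,PV11} classified simple semitoric
systems by five invariants, whose definitions are given in
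Section~\ref{sec:semitoric}:
\begin{enumerate}
\item the number $m_f$ of focus-focus values;
\item a Taylor series for each focus-focus value;
\item a height for each focus-focus value;
\item the polygonal invariant;
\item the twisting index.
\end{enumerate}
Our purpose is to give a short proof of the following theorem.

\begin{theoremL}\label{thm:A}
Let $(P,Q)$ be a quantum simple semitoric system satisfying the
Bohr--Sommerfeld rules. Then $\JS(P,Q)$ modulo $o(\h)$, and a fortiori
modulo $\mathcal{O}(\h^2)$, determines the invariants
\textup{(1)--(5)} of the classical system.
\end{theoremL}

A semitoric system with exactly one focus-focus point is said to be
\emph{of Jaynes--Cummings type}, after the model of a spin coupled to an
oscillator~\cite{JC}. Such a system is automatically simple, so the
classification gives the next result.

\begin{theoremL}\label{thm:B}
Let $(P,Q)$ be a quantum system of Jaynes--Cummings type, or any quantum
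simple semitoric system, satisfying the Bohr--Sommerfeld rules. Then
$\JS(P,Q)$ modulo $o(\h)$ determines the classical system up to
isomorphism.
\end{theoremL}

These statements are essentially known; our contribution is the proof.
Theorem~\ref{thm:A} for the invariants (1)--(4), modulo
$\mathcal{O}(\h^2)$, is the main theorem of Le Floch, Pelayo and V\~u
Ng\d{o}c~\cite{LPV}. They extract the periods from the wavefront set of
the Fourier transform of the spectral measure, using Poisson summation
and non-stationary phase. For the Taylor series they appeal to a
separate inverse theorem~\cite{PV14}. The Jaynes--Cummings case of
Theorem~\ref{thm:B} was also stated in~\cite{LPV}, but the
correction~\cite{LPVc} adds the hypothesis that the twisting index is
known. Le Floch and V\~u Ng\d{o}c~\cite{LV} later recovered all five
invariants for pseudodifferential and Berezin--Toeplitz operators. Their
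algorithms start by labelling the joint eigenvalues with quantum numbers,
up to the boundary of the spectrum, building on~\cite{DHV}.

The proof below rests on two observations. First, take \emph{all} limits
of quotients $(\mu-\lambda)/\h$, where the joint eigenvalues
$\lambda,\mu$ tend to a point $c$. By the mean value formula, this set is
the dual of the period lattice when $c$ is a regular value. The same sets
locate $F(M)$ and the focus-focus values. Second, along a non-vertical
line through a focus-focus value, an action variable has the form
$-\frac{1}{2\pi}f\log x+\text{(smooth)}$, where $f$ is the function in
Eliasson's normal form. So the logarithmic terms give the jet of $f$, and
the remaining terms then give the Taylor series invariant. There is no
Fourier analysis, no labelling, and no study of the spectrum at the
boundary.

Both observations have antecedents. Differences of suitably labelled
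eigenvalues are the basic tool of~\cite{DHV,LV}; see also
\cite[Proposition~2.1]{Sh}. That two Bohr--Sommerfeld charts of one
spectrum define the same lattice is \cite[Proposition~1]{VN99}, used in
\cite[Lemma~5.1]{PV14}. Taking all differences at once removes the need
for labels and for comparing charts. The idea of expanding along lines
through a focus-focus value comes from \cite[Section~6]{LV}, where it is
applied to eigenvalue spacings; applied to the action itself, it reduces
to the single identity~\eqref{eq:ray}. Tang \cite[Corollary~4.6]{Ta}
proved that affinely equivalent simple semitoric systems are isomorphic,
a uniqueness statement closely related to our Steps~4 and~5. None of
these results is used here. We quote only the classical theorems that
define the invariants and, for Theorem~\ref{thm:B}, the classification.

The method does not answer the corresponding question for non-simple
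systems, raised in~\cite{LV,PPT}. If a fiber contains several focus-focus
points, the coefficient of the logarithm is only the sum of their
Eliasson functions.

\section{Preliminaries}

We write $(x,y)$ for the coordinates of $\R^2$. Throughout, $F=(J,H)$ is
a simple semitoric system, $B=F(M)$, and $B_r\subset B$ is the set of
regular values. Since $F$ is proper, $B$ is closed.

\subsection{Integrable systems}

The fibers of $F$ are compact and connected \cite[Theorem~3.4]{VN07}. By
the action-angle theorem~\cite{Du}, near each $c\in B_r$ there is an
\emph{action chart}: a local diffeomorphism $\mathcal{A}$ of $\R^2$ such
that $\mathcal{A}\circ F$ generates a free action of $(\R/2\pi\Z)^2$. The
differentials of two action charts differ by an element of
$\mathrm{GL}(2,\Z)$. Hence the lattice
\[
  L_c=\dd\mathcal{A}(c)^{-1}\,\Z^2\subset\R^2,\qquad c\in B_r,
\]
is well defined. It is dual to the period lattice, and the family
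$(L_c)_{c\in B_r}$ is the integral affine structure of $B_r$.

\subsection{Semitoric systems}\label{sec:semitoric}

Here we state the classical results that we use.

\smallskip
\noindent\emph{Critical values.} There are finitely many focus-focus
values $C_i=(x_i,y_i)$, with $x_1<\dots<x_{m_f}$. They lie in the
interior of $B$, and
\begin{equation}\label{eq:Br}
  B_r=\operatorname{int}(B)\setminus\{C_1,\dots,C_{m_f}\},\qquad
  \overline{B_r}=B;
\end{equation}
see \cite[Proposition~2.9, Theorem~3.4, Corollary~5.10]{VN07}.

\smallskip
\noindent\emph{Polygons and heights.} For
$\vec\varepsilon\in\{-1,1\}^{m_f}$, let $\ell^{\vec\varepsilon}$ be the
union of the half-lines $\{(x_i,y)\mid \varepsilon_i(y-y_i)\geq0\}$. Call
a continuous function $A\colon B\to\R$ \emph{cartographic} for
$\vec\varepsilon$ if it is smooth on $B_r\setminus\ell^{\vec\varepsilon}$
and, with $\Phi(x,y)=(x,A(x,y))$,
\begin{equation}\label{eq:carto}
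  \partial_yA(c)>0\quad\text{and}\quad \dd\Phi(c)\,L_c=\Z^2
  \qquad\text{for all }c\in B_r\setminus\ell^{\vec\varepsilon}.
\end{equation}
By \cite[Theorem~3.8]{VN07}, such a function exists for every
$\vec\varepsilon$, and $\Phi$ is a homeomorphism onto a convex polygon.
As $B_r\setminus\ell^{\vec\varepsilon}$ is connected and dense in $B$,
the function $A$ is unique up to adding $kx+b$ with $k\in\Z$, $b\in\R$.
The \emph{polygonal invariant} is the collection of the triples
$(\Phi(B),(x_i)_i,\vec\varepsilon)$ for all $\vec\varepsilon$ and $A$.
The \emph{height} of $C_i$ is
\begin{equation}\label{eq:height}
  h_i=A(C_i)-\min\{A(x_i,y)\mid (x_i,y)\in B\}.
\end{equation}

\smallskip
\noindent\emph{Taylor series and twisting index.} Fix a cartographic
function $A$ and a focus-focus value, and translate the latter to the
origin. Eliasson's normal form provides a smooth germ $f$, with $f(0)=0$
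and $\partial_yf(0)>0$, and Darboux coordinates at the focus-focus point
in which $J=q_1p_2-q_2p_1$ and $f(J,H)=q_1p_1+q_2p_2$. By
\cite[Proposition~3.1]{VN03}, in the form given in
\cite[Section~2.2]{PPT}, there is a smooth germ $S(X,Y)$ at the origin
such that, for small $(x,y)$ with $x>0$,
\begin{equation}\label{eq:S}
  2\pi A(x,y)=S(x,f(x,y))-\Im(w\log w-w),\qquad w=x+\mathrm{i}f(x,y),
\end{equation}
where $\log$ is the principal branch. Let
$S^\infty=\sum s_{jk}X^jY^k$ be the Taylor series of $S$. The
\emph{Taylor series invariant} is $S^\infty-s_{00}$ modulo $2\pi\Z X$.
The \emph{twisting index} records the integer discarded by this
reduction, namely $\lfloor s_{10}/2\pi\rfloor$, for each focus-focus
value and each $A$. For the agreement with the original definition
in~\cite{PV09}, see \cite[Section~2.5]{LV} and \cite[Theorem~1.1]{AHP}.
The literature contains other normalizations: exchange of the variables,
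changes of sign, factors $2\pi$, shifts of $s_{10}$ by multiples of
$\pi/2$. They make no difference here, because we recover $S^\infty$
itself for every $A$.

\smallskip
\noindent\emph{Classification.} Two semitoric systems $(J,H)$ and
$(J',H')$ are \emph{isomorphic} if some symplectomorphism pulls $(J',H')$
back to $(J,h(J,H))$, with $h$ smooth and $\partial_yh>0$. Simple
semitoric systems with the same invariants (1)--(5) are isomorphic
\cite[Theorem~6.2]{PV09}. This is used only for Theorem~\ref{thm:B}.

\subsection{Semiclassical operators}

We work in the framework of~\cite{LPV}. The parameter $\h$ ranges over a
set $I\subset(0,1]$ accumulating at $0$. Semiclassical operators are
families $P=(P_\h)_{\h\in I}$ of self-adjoint operators. They form a real
vector space $\Psi$, which contains the identity and carries a linear
principal symbol map $\sigma\colon\Psi\to\mathcal{C}^\infty(M;\R)$ such
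that:
\begin{itemize}
\item $\sigma(\mathrm{Id})=1$;
\item $\sigma(PQ)=\sigma(P)\sigma(Q)$ whenever $P,Q,PQ\in\Psi$;
\item if $\sigma(P)\geq0$, then $P_\h\geq-\epsilon(\h)$ for some function
$\epsilon(\h)$ tending to $0$ with $\h$.
\end{itemize}
For a quantum system $(P,Q)$ it is understood that $P^2,Q^2\in\Psi$, as
it is tacitly in \cite[Section~2.6]{LPV}. Commutation means that the
spectral measures of $P_\h$ and $Q_\h$ commute, and $\JS(P,Q)$ is the
family of the supports $\JS(P_\h,Q_\h)\subset\R^2$ of their joint
spectral measures.

\subsection{Joint spectrum and image of the principal symbol}

The following standard fact appears in \cite[Section~2.6]{LPV}. We
include its proof.

\begin{prop}\label{prop:image}
Let $(P,Q)$ have principal symbol $F$. If $\h_n\to0$ and
$\lambda_n\in\JS(P_{\h_n},Q_{\h_n})$ converge to $E$, then $E\in B$.
\end{prop}

\begin{proof}
Let $E=(E_1,E_2)$ and $\delta=\operatorname{dist}(E,B)$. The operator
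$(P-E_1)^2+(Q-E_2)^2-\delta^2$ has symbol $|F-E|^2-\delta^2\geq0$, so it
is bounded below by $-\epsilon(\h)$. By the spectral theorem,
$|\lambda_n-E|^2-\delta^2\geq-\epsilon(\h_n)$. In the limit $\delta=0$,
and $B$ is closed.
\end{proof}

\subsection{Bohr--Sommerfeld rules}

Let $\Sigma=(\Sigma_\h)_{\h\in I}$ and $\Sigma'=(\Sigma'_\h)_{\h\in I}$
be families of subsets of $\R^2$, and let $U\subset\R^2$ be open. We
write $\Sigma=\Sigma'+o(\h)$ \emph{on} $U$ if, for every compact
$K\subset U$, there is $r(\h)=o(\h)$ with the following property for
small $\h$: each point of $\Sigma_\h\cap K$ is within $r(\h)$ of a point
of $\Sigma'_\h$, and each point of $\Sigma'_\h\cap K$ is within $r(\h)$
of a point of $\Sigma_\h$. If $U$ is not mentioned, $U=\R^2$. Equality
modulo $\mathcal{O}(\h^2)$ is defined likewise. In~\cite{LPV} it is
expressed by the Hausdorff distance on a ball whose boundary may move by
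$\mathcal{O}(\h^2)$, which implies the present condition on the open
ball.

\begin{definition}\label{def:BS}
The pair $(P,Q)$ \emph{satisfies the Bohr--Sommerfeld rules} if every
$c\in B_r$ has a neighborhood on which
\[
  \JS(P,Q)=g_\h(\h\Z^2\cap D)+\mathcal{O}(\h^2),\qquad g_\h=g_0+\h g_1.
\]
Here $D\subset\R^2$ is a bounded open set, $g_1\colon D\to\R^2$ is smooth
and bounded, and $g_0$ is a diffeomorphism from $D$ onto a neighborhood
of $c$ whose inverse is an action chart.
\end{definition}

In~\cite{LPV} the lattice is written $2\pi\h\Z^2$, which only rescales
$\h$. The rules hold for pseudodifferential operators~\cite{Cb} and for
Berezin--Toeplitz operators~\cite{Ch}.

\section{Main result}

We now state a precise form of Theorem~\ref{thm:A}. All the spectral
information we need is contained in the following sets.

\begin{definition}\label{def:T}
Let $\Sigma=(\Sigma_\h)_{\h\in I}$ be a family of subsets of $\R^2$ and
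let $c\in\R^2$. We denote by $T_c(\Sigma)$ the set of all $v\in\R^2$ for
which there are $\h_n\to0$ in $I$ and $\lambda_n,\mu_n\in\Sigma_{\h_n}$
such that
\[
  \lambda_n\to c\qquad\text{and}\qquad
  \frac{\mu_n-\lambda_n}{\h_n}\to v.
\]
\end{definition}

Note that $\mu_n\to c$ too, and that moving $\lambda_n$ and $\mu_n$ by
$o(\h_n)$ changes neither limit. Therefore
\begin{equation}\label{eq:stable}
  T_c(\Sigma)=T_c(\Sigma')\quad\text{if }\Sigma=\Sigma'+o(\h)
  \text{ on a neighborhood of }c.
\end{equation}

\begin{theorem}\label{thm:main}
Let $(P,Q)$ be a quantum simple semitoric system satisfying the
Bohr--Sommerfeld rules. Let $\Sigma=\JS(P,Q)+o(\h)$, and write
$T_c=T_c(\Sigma)$. Then:
\begin{enumerate}
\item[(i)] $T_c=L_c$ for every $c\in B_r$;
\item[(ii)] $B=\{c\in\R^2\mid T_c\neq\emptyset\}$;
\item[(iii)] a point $c\in\operatorname{int}(B)$ is a focus-focus value
if and only if there are points $c_n\to c$ and nonzero vectors
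$v_n\in T_{c_n}$ with $v_n\to0$;
\item[(iv)] the set $B$, the points $C_i$ and the lattices
$(L_c)_{c\in B_r}$ determine the invariants \textup{(1)--(5)}.
\end{enumerate}
\end{theorem}

By (ii), (iii) and~\eqref{eq:Br}, the family $\Sigma$ determines $B$, the
$C_i$ and $B_r$. By (i) it then determines the lattices, and by (iv) the
invariants. This is Theorem~\ref{thm:A}. Together with the
classification it gives Theorem~\ref{thm:B}, which may be restated as
follows.

\begin{cor}
If two quantum simple semitoric systems satisfy the Bohr--Sommerfeld
rules and their joint spectra agree modulo $o(\h)$, then their principal
symbols have the same invariants \textup{(1)--(5)} and are isomorphic.
\end{cor}

\section{Proof of Theorem~\ref{thm:main}}

By~\eqref{eq:stable} we may take $\Sigma=\JS(P,Q)$. Steps~1, 2 and~3
prove (i), (ii) and (iii), and Steps~4 and~5 prove (iv).

\step{1} \emph{The lattices.} Let $c\in B_r$. By~\eqref{eq:stable} again,
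we may compute $T_c$ from the sets $g_\h(\h\Z^2\cap D)$ of
Definition~\ref{def:BS}. Put $a=g_0^{-1}(c)$ and $G=\dd g_0(a)$, so that
$L_c=G\Z^2$. Suppose that $\h_n\to0$ and that $a_n,b_n\in\h_n\Z^2$ both
tend to $a$. For large $n$ the segment $[a_n,b_n]$ lies in $D$, and
\begin{equation}\label{eq:mean}
  \frac{g_{\h_n}(b_n)-g_{\h_n}(a_n)}{\h_n}=G_nk_n,\qquad
  k_n=\frac{b_n-a_n}{\h_n}\in\Z^2,
\end{equation}
where $G_n=\int_0^1\dd g_{\h_n}(a_n+s(b_n-a_n))\,\dd s$ converges to $G$.

Given $k\in\Z^2$, let $a_n$ be a point of $\h_n\Z^2$ nearest to $a$, and
let $b_n=a_n+\h_nk$. Then $g_{\h_n}(a_n)\to c$, and~\eqref{eq:mean} shows
that $Gk\in T_c$.

Conversely, let $v\in T_c$ arise from $\lambda_n=g_{\h_n}(a_n)$ and
$\mu_n=g_{\h_n}(b_n)$, with $a_n,b_n\in\h_n\Z^2\cap D$. Since $g_1$ is
bounded, $g_0(a_n)$ and $g_0(b_n)$ tend to $c$, so $a_n$ and $b_n$ tend
to $a$. By~\eqref{eq:mean}, $G_nk_n\to v$. Thus the integer vectors $k_n$
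converge to $G^{-1}v$, and $v\in G\Z^2$.

\step{2} \emph{The image of $F$.} Taking $\mu_n=\lambda_n$, we see that
$T_c\neq\emptyset$ exactly when $c$ is a limit of points
$\lambda_n\in\Sigma_{\h_n}$ with $\h_n\to0$. The set of such limits is
closed. It contains $B_r$ by Step~1, hence it contains
$\overline{B_r}=B$. It is contained in $B$ by
Proposition~\ref{prop:image}.

\step{3} \emph{The focus-focus values.} If $c\in\operatorname{int}(B)$ is
not a focus-focus value, it is regular by~\eqref{eq:Br}. Let
$\mathcal{A}$ be an action chart at $c$. For $c'$ near $c$, the nonzero
vectors of $T_{c'}=\dd\mathcal{A}(c')^{-1}\Z^2$ have length at least
$\|\dd\mathcal{A}(c')\|^{-1}$, which stays away from $0$.

If $c$ is a focus-focus value, translate it to the origin and choose a
cartographic function $A$. Differentiating~\eqref{eq:S} gives
\[
  2\pi\,\partial_yA=\partial_yf\cdot\bigl(\partial_YS(x,f)-\log|w|\bigr),
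\]
which tends to $+\infty$ as $c'=(x,y)\to0$ with $x>0$.
By~\eqref{eq:carto} and Step~1, $T_{c'}$ contains the nonzero vector
$\dd\Phi(c')^{-1}(0,1)=(0,1/\partial_yA(c'))$, and this vector tends
to~$0$.

\step{4} \emph{The polygons and the heights.} From now on $B$, the $C_i$
and the $L_c$ are given; in particular $m_f$ is known. The definition of
a cartographic function involves nothing but these data. So for each
$\vec\varepsilon$ we know all the cartographic functions $A$. We
therefore know the polygons $\Phi(B)$ and, by~\eqref{eq:height}, the
heights.

Concretely, $L_c$ has a basis $(1,\theta)$, $(0,\eta)$ with $\eta>0$,
and~\eqref{eq:carto} says that $\partial_yA=1/\eta$ and
$\partial_xA\equiv-\theta/\eta$ modulo $\Z$. One obtains $A$ by
integrating on $B_r\setminus\ell^{\vec\varepsilon}$ and extending by
continuity.

\step{5} \emph{The Taylor series and the twisting index.} Fix a
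cartographic function $A$ and a focus-focus value, translated to the
origin. It remains to compute $S^\infty$ from $A$, although the function
$f$ in~\eqref{eq:S} is also unknown.

Let $\psi(u)=\Im\bigl((1+\mathrm{i}u)\log(1+\mathrm{i}u)\bigr)-u$, a
smooth function on $\R$. For $x>0$ we have $w=x(1+\mathrm{i}f/x)$, and
hence
\[
  \Im(w\log w-w)=f\log x+x\,\psi(f/x).
\]
Fix $t\in\R$ and put $f_t(x)=f(x,tx)$. On the line $y=tx$, for small
$x>0$, equation~\eqref{eq:S} becomes
\begin{equation}\label{eq:ray}
  2\pi A(x,tx)=-f_t(x)\log x+R_t(x),
\end{equation}
where
\[
  R_t(x)=S(x,f_t(x))-x\,\psi\bigl(f_t(x)/x\bigr).
\]
Since $f_t(0)=0$, the quotient $f_t(x)/x$ extends smoothly across $x=0$,
and so does $R_t$. Thus~\eqref{eq:ray} yields an asymptotic expansion of
$2\pi A(x,tx)$, as $x\to0^+$, in the functions
\[
  \log x,\quad 1,\quad x\log x,\quad x,\quad x^2\log x,\quad x^2,
  \quad\dots
\]
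Each of these is negligible compared with the preceding one, so the
coefficients are unique. In other words, $A$ determines the Taylor series
of both $f_t$ and $R_t$. The first of these determines the Taylor series
of $x\,\psi(f_t(x)/x)$. Adding it to the second, we obtain the Taylor
series of $S(x,f_t(x))$.

A homogeneous polynomial $p(x,y)$ is determined by the values $p(1,t)$,
$t\in\R$. Letting $t$ vary, we therefore get the Taylor series in two
variables of $f(x,y)$ and of $S(x,f(x,y))$. Since $\partial_yf(0)>0$, the
Taylor series of the map $(x,y)\mapsto(x,f(x,y))$ has a formal inverse.
Composing the series of $S(x,f(x,y))$ with this inverse gives $S^\infty$,
and with it the invariants (2) and (5). \qed

\begin{remark}
The twisting index is already visible at first order
in~\eqref{eq:ray}. The coefficient of $x\log x$ is
$-\partial_xf(0)-t\,\partial_yf(0)$, and it vanishes for exactly one
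slope $t_0$. As $\psi(0)=0$, on that line we have
\[
  \frac{s_{10}}{2\pi}=\lim_{x\to0^+}\frac{A(x,t_0x)-A(0,0)}{x},
\]
and the twisting index at this focus-focus value, relative to $A$, is the
integer part of this limit. Compare \cite[Sections~2 and~5]{LV}.
\end{remark}

\end{document}
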